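# A Short Proof of Uniform Coverage for Randomization-based Confidence Sets for the LATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the confidence sets for the local average treatment effect obtained by inverting a randomization test with a studentized Anderson–Rubin statistic. Aronow, Chang, and Lopatto proved that these sets have uniform asymptotic coverage under heterogeneous effects and arbitrarily weak instruments. We give a short, self-contained proof. It applies one limit lemma to two deterministic populations: the true one, and the one observed under a least favorable assignment. The proof removes their correlation condition, weakens their fourth-moment condition, and extends to regression adjustment.

## 1. Introduction

When some subjects in an experiment do not take their assigned treatment, the usual target of inference is the local average treatment effect, or LATE (Imbens and Angrist, 1994). Imbens and Rosenbaum (2005) inverted a randomization test to obtain confidence sets that are exact under a constant effect, however weak the instrument. Aronow, Chang, and Lopatto (2026), henceforth ACL, showed that studentizing the statistic adds a second guarantee: asymptotic coverage of the LATE, uniformly over a class of populations with heterogeneous effects. (We refer throughout to the arXiv version of ACL.)

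Their proof analyzes the sampling distribution and the randomization distribution separately. It passes through twelve intermediate results. It also imports Neyman's variance formula, a finite-population central limit theorem, and almost sure laws of large numbers for sampling without replacement.

This paper derives the theorem from two short lemmas, both proved in full. The only outside tools are Markov's inequality, Lévy's continuity theorem, and Slutsky's lemma. Three observations account for the savings.

1. *The randomization distribution needs no analysis of its own.* The observed outcomes have no larger range than the potential outcomes, and the variance estimator bounds their sum of squares from below. So if no unit dominates the potential outcomes, none dominates the observed outcomes, unless the variance estimate is unusually small. We discard the assignments where it is small and pick the remaining one with the lowest critical value. This yields a deterministic population, so no conditional or almost sure limit theory is needed.
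2. *The variance needs no lower bound.* We normalize by the quantity that the variance estimator estimates. The true variance may then vanish in the limit, which only improves coverage.
3. *One swap argument supplies the probability estimates.* It gives both the variance of a sample sum and a normal approximation whose error bound does not involve that variance.

The resulting theorem is stronger than the original. We also obtain ACL's regression-adjusted theorem by the same argument, allowing the number of covariates to grow.

### 1.1. Related Work

Studentized permutation tests for independent samples were studied by Janssen (1997) and Chung and Romano (2013). Finite-population versions are due to Ding and Dasgupta (2018), Wu and Ding (2021), and, with covariates, Zhao and Ding (2021). From this work we take the overall strategy of comparing both distributions with a normal law, and the view of the randomization distribution as the sampling distribution of an imputed population.

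Apart from ACL, the closest result is Theorem 1 of Wu and Ding (2021). It builds on the central limit theorem of Li and Ding (2017) and establishes almost sure convergence of the randomization distribution. It assumes bounded fourth moments and a positive limiting variance in each arm, neither of which is needed here. Chang and Yu (2026) prove a uniform result for experiments with attrition, under correlation and moment conditions like those of ACL.

The content of our two lemmas is essentially known. Lemma B.1 is a form of the central limit theorem of Erdős and Rényi (1959) and Hájek (1960). Its proof is a version of the zero-bias coupling of Goldstein and Reinert (1997) for the method of Stein (1972), applied to characteristic functions as in Tikhomirov (1980); see also Goldstein (2007). Lemma C.1 expresses the conservativeness of the variance estimator of Neyman (1923). In a study of Wald intervals, Chen, Kiesel, and Woody (2026) obtain this limit as a special case, with no correlation condition and with a fixed number of covariates.

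Our contribution is the reduction in observation 1 and its combination with these ingredients into a complete elementary proof.

### 1.2. Organization

Section 2 fixes the setting. Sections 3 and 4 state the results without and with covariates. Appendix A collects notation, and Appendices B and C contain the entire proof of the main theorem. Appendix D treats regression adjustment.

## 2. Basic Setup

### 2.1. Notation and Identification Assumptions

There are $n$ units. If unit $i$ is assigned to arm $a\in\{0,1\}$, it takes treatment $d_i(a)\in\{0,1\}$.

**Assumption 1 (Exclusion Restriction).** The outcome of unit $i$ depends only on the treatment $d$ that it takes. We denote it by $y_i(d)$.

**Assumption 2 (Monotonicity).** No unit has $d_i(1)<d_i(0)$, and the set of compliers $\mathcal C=\{i:d_i(1)>d_i(0)\}$ is nonempty.

The LATE and the adjusted potential outcomes are
$$
\bar\beta=\frac1{|\mathcal C|}\sum_{i\in\mathcal C}\big(y_i(1)-y_i(0)\big),\qquad w_i(a)=y_i(d_i(a))-\bar\beta\, d_i(a).
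$$
The difference $w_i(1)-w_i(0)$ equals $y_i(1)-y_i(0)-\bar\beta$ for compliers and zero for other units. Hence the vectors $w(1),w(0)\in\mathbb R^n$ have a common mean $\mu$. This is the only consequence of Assumptions 1 and 2 that we use, so the strength of the instrument plays no role. We set
$$
v_i(a)=w_i(a)-\mu,\qquad v=(v(1),v(0))\in\mathbb R^{2n}.
$$
We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the maximum norm.

### 2.2. Experimental Design and Statistical Framework

An *assignment* is a vector $z\in\{0,1\}^n$ with $n_1\ge1$ ones and $n_0=n-n_1\ge1$ zeros. Put $\pi=n_1/n$. The realized assignment $Z$ is uniform over all assignments, and the $y_i(d)$ and $d_i(a)$ are fixed numbers. We observe $Z_i$, $D_i=d_i(Z_i)$, and $Y_i=y_i(D_i)$. A *model* $\theta$ consists of the fixed numbers together with $n_1$.

## 3. Confidence Sets Without Regression Adjustment

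### 3.1. Studentized Estimator

Given $W\in\mathbb R^n$ and an assignment $z$, let $\bar W_a$ be the mean of $W$ over $\{i:z_i=a\}$. Define
$$
S(W,z)=\bar W_1-\bar W_0,\qquad Q(W,z)=\sum_{a=0}^1\frac1{n_a^2}\sum_{i:z_i=a}(W_i-\bar W_a)^2,\qquad T=\frac{|S|}{\sqrt Q}.
$$
We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. ACL's statistic $|\Delta(\beta)|$ equals $T(Y-\beta D,Z)$, since the factor $\pi(1-\pi)$ in their numerator and denominator cancels.

### 3.2. Critical Values and Confidence Sets

Let $Z^*$ be an independent copy of $Z$. For a fixed vector $W$, set
$$
\eta(W)=\min\big\{t\in[0,\infty]:\ \mathbb P\big(T(W,Z^*)\le t\big)\ge1-\alpha\big\}.
$$
The confidence set is
$$
I^*_{1-\alpha}(Z)=\big\{\beta\in\mathbb R:\ T(Y-\beta D,Z)\le\eta(Y-\beta D)\big\}.
$$

### 3.3. Theoretical Guarantees

Our only requirement on the outcomes is the negligibility condition of Noether (1949), pooled over the two arms.

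**Assumption 3 (Parameter Space).** For a given $\lambda>0$, $\|v\|_\infty\le\lambda\|v\|$.

**Assumption 4 (Arm Sizes).** For a given $r\in(0,1/2]$, both $n_0$ and $n_1$ are at least $rn$.

Let $\Lambda_n(\lambda,r)$ be the set of models with $n$ units that satisfy Assumptions 1–4. Limits are taken over those $n$ for which the parameter space in question is nonempty.

**Theorem 3.1.** Let $\alpha\in(0,1)$, $r\in(0,1/2]$, and $\lambda_n\to0$. Then
$$
\liminf_{n\to\infty}\ \inf_{\theta\in\Lambda_n(\lambda_n,r)}\mathbb P_\theta\big(\bar\beta\in I^*_{1-\alpha}(Z)\big)\ge1-\alpha .
$$

ACL's parameter space $\Theta_n(\delta,r,A)$ has two conditions in place of Assumption 3.

- **(i)** Among compliers, the covariance of $w(1)$ and $w(0)$ is at least $-\delta$ times the product of their standard deviations.
- **(ii)** For $a=0,1$, $\big(n^{-1}\sum_i v_i(a)^4\big)^{1/4}\le A\,\|v(a)\|/\sqrt{n-1}$.

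**Corollary 3.2 (ACL, Theorem 3.3).** For all $\alpha,\delta\in(0,1)$, $r\in(0,1/2]$, and $A>0$,
$$
\lim_{n\to\infty}\ \inf_{\beta\in\mathbb R}\ \inf_{\{\theta\in\Theta_n(\delta,r,A):\,\bar\beta=\beta\}}\mathbb P_\theta\big(\beta\in I^*_{1-\alpha}(Z)\big)\ge1-\alpha .
$$

**Remark 3.3.** The proof shows that (i) can be deleted, and that the limit equals $1-\alpha$ when $A\ge1$. Theorem 3.1 also allows sparse outcomes that violate (ii). For example, all units may be compliers, with $y(1)$ and $y(0)$ arbitrary binary vectors having $m$ ones each, where $m\to\infty$ and $m/n\to0$.

## 4. Confidence Sets With Regression Adjustment

### 4.1. Notation and Studentized Estimator

Now let the model include covariates $x_i\in\mathbb R^k$, with $\sum_ix_i=0$ and $\sum_ix_ix_i'$ invertible. Given $W$ and $z$, regress $W_i$ on $(1,x_i)$ separately in each arm, as in Lin (2013). Denote the intercepts by $\hat\varphi_a$ and the residuals by $\hat\epsilon_i$, and define
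$$
S_{\rm adj}=\hat\varphi_1-\hat\varphi_0,\qquad Q_{\rm adj}=\sum_{a=0}^1\frac1{n_a^2}\sum_{i:z_i=a}\hat\epsilon_i^{\,2},\qquad T_{\rm adj}=\frac{|S_{\rm adj}|}{\sqrt{Q_{\rm adj}}}.
$$
Any convention may be used when an arm has a singular design matrix. By the normal equations, $T_{\rm adj}(Y-\beta D,Z)$ is ACL's adjusted statistic. Define $\eta_{\rm adj}$ and $I^{{\rm adj},*}_{1-\alpha}(Z)$ as in Section 3.2, with $T_{\rm adj}$ in place of $T$.

### 4.2. Theoretical Guarantees

Let $\epsilon(a)$ be the residual vector from regressing $w_i(a)$ on $(1,x_i)$ over all $n$ units, and put $\epsilon=(\epsilon(1),\epsilon(0))$. The largest leverage is
$$
h=\max_i\Big(\frac1n+x_i'\Big(\sum_jx_jx_j'\Big)^{-1}x_i\Big).
$$

**Assumption 5.** For a given $\lambda>0$, $\|\epsilon\|_\infty\le\lambda\|\epsilon\|$ and $(k+1)h\le\lambda$.

Let $\Lambda^{\rm adj}_n(\lambda,r)$ be the set of models that satisfy Assumptions 1, 2, 4, and 5. The dimension $k$ may vary with the model.

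**Theorem 4.1.** Let $\alpha\in(0,1)$, $r\in(0,1/2]$, and $\lambda_n\to0$. Then
$$
\liminf_{n\to\infty}\ \inf_{\theta\in\Lambda^{\rm adj}_n(\lambda_n,r)}\mathbb P_\theta\big(\bar\beta\in I^{{\rm adj},*}_{1-\alpha}(Z)\big)\ge1-\alpha .
$$

**Remark 4.2.** This contains the coverage guarantee in Theorem 4.2 of ACL. That theorem imposes (ii) on the residuals with a constant $B$, which gives $\|\epsilon\|_\infty\le Bn^{1/4}(n-1)^{-1/2}\|\epsilon\|$. It also fixes $k$, bounds the fourth moment of each covariate by $A$, and bounds the eigenvalues of $n^{-1}\sum_ix_ix_i'$ below by $\tilde\epsilon>0$. These conditions give $h\le n^{-1}+k\sqrt A/(\tilde\epsilon\sqrt n)$.

## Appendix A. Notations and Definitions

A *null pair* is any pair $w=(w(1),w(0))$ of vectors in $\mathbb R^n$ with equal means. Its centered version $v$ is defined as in Section 2.1. When $v\ne0$, we set
$$
\ell(w)=\frac{\|v\|_\infty}{\|v\|},\qquad s^2=\frac{\|v(1)\|^2}{nn_1}+\frac{\|v(0)\|^2}{nn_0}\ \ge\ \frac{\|v\|^2}{n^2}. \tag{1}
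$$
For an assignment $z$, let $w^z$ be the vector with entries $w_i(z_i)$. For the null pair of a model, $Y-\bar\beta D=w^Z$.

Let $N$ be standard normal, and put $F(t)=\mathbb P(|N|\le t)$. Sequences may be indexed by any infinite set of sample sizes, and we usually suppress the index $n$.

We use two textbook facts (van der Vaart, 2000, Chapter 2).

- *Lévy's theorem.* If the characteristic functions of $X_n$ converge pointwise to that of $X$, then $X_n\xrightarrow{d}X$.
- *Slutsky's lemma.* If $X_n\xrightarrow{d}X$, $R_n\xrightarrow{p}0$, and $0\le U_n\xrightarrow{p}1$, then $(X_n+R_n)/\sqrt{U_n}\xrightarrow{d}X$.

## Appendix B. A Useful Lemma

**Lemma B.1.** Let $c\in\mathbb R^n$ have mean $\bar c$. Put $L=\sum_jc_j(Z_j-\pi)$ and $p=\frac{n_1n_0}{n(n-1)}$. Then
$$
\mathbb EL^2=\sigma^2:=p\sum_j(c_j-\bar c)^2\le\|c\|^2, \tag{2}
$$
and for every real $t$,
$$
\big|\mathbb Ee^{\mathrm itL}-e^{-\sigma^2t^2/2}\big|\le2|t|\,\|c\|_\infty. \tag{3}
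$$

*Proof.* Given $j\ne l$, we modify $Z$ by at most one swap so that $j$ is in arm 1 and $l$ is in arm 0. If they are in different arms, swap them if necessary. If they share an arm, swap the misplaced one with a uniformly chosen unit of the other arm.

The law of the result is invariant under permutations of the other $n-2$ units. It is therefore the law of $Z$ given $(Z_j,Z_l)=(1,0)$, an event of probability $p$. Let $L_{jl}$ be the resulting value of $L$. Using the same random unit for $(j,l)$ and $(l,j)$, we have
$$
|L_{jl}-L|\le2\|c\|_\infty,\qquad L_{jl}-L_{lj}=c_j-c_l. \tag{4}
$$

Let $f:\mathbb R\to\mathbb C$ be smooth with $f''$ bounded. Since $nL=\sum_{j,l}(c_j-c_l)Z_j(1-Z_l)$,
$$
\mathbb E[Lf(L)]=\frac pn\sum_{j<l}(c_j-c_l)\,\mathbb E\big[f(L_{jl})-f(L_{lj})\big].
$$
By (4), the bracket differs from $(c_j-c_l)f'(L)$ by at most $2|c_j-c_l|\,\|c\|_\infty\sup|f''|$. Also, $\frac pn\sum_{j<l}(c_j-c_l)^2=\sigma^2$. Hence
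$$
\big|\mathbb E[Lf(L)]-\sigma^2\,\mathbb Ef'(L)\big|\le2\sigma^2\|c\|_\infty\sup|f''|.
$$

Taking $f(x)=x$ gives (2), where the inequality holds because $p\le1$. Taking $f(x)=e^{\mathrm itx}$ shows that $\psi(t)=\mathbb Ee^{\mathrm itL}$ satisfies $|\psi'(t)+\sigma^2t\psi(t)|\le2\sigma^2t^2\|c\|_\infty$. For $t\ge0$, it follows that
$$
\begin{aligned}
\big|\psi(t)-e^{-\sigma^2t^2/2}\big|
&=\Big|\int_0^te^{\sigma^2(\tau^2-t^2)/2}\big(\psi'(\tau)+\sigma^2\tau\psi(\tau)\big)\,d\tau\Big|\\
&\le2t\|c\|_\infty\int_0^t\sigma^2\tau\, e^{\sigma^2(\tau^2-t^2)/2}\,d\tau\ \le\ 2t\|c\|_\infty .
\end{aligned}
$$
Complex conjugation gives the case $t<0$. ∎

## Appendix C. Proof of Theorem 3.1

### C.1. The Studentized Statistic

**Lemma C.1.** Under Assumption 4, consider a deterministic sequence of null pairs with $v\neq0$ and $\ell(w)\to0$. The following hold for every $t>0$.

- **(a)** $Q(w^Z,Z)/s^2\xrightarrow{p}1$.
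- **(b)** $\liminf_n\mathbb P\big(T(w^Z,Z)\le t\big)\ge F(t)$.
- **(c)** If $w(1)=w(0)$ for every $n$, then $\mathbb P\big(T(w^Z,Z)\le t\big)\to F(t)$.

*Proof.* A common shift or rescaling of $w$ leaves $\ell(w)$, $T$, and $Q/s^2$ unchanged, so assume that $w=v$ and $s=1$. Put $u(a)=w(a)/n_a$ and $u=(u(1),u(0))$. By (1),
$$
\pi\|u(1)\|^2+(1-\pi)\|u(0)\|^2=1,\qquad\|u\|^2\le\frac1r,\qquad\|u\|_\infty\le\frac{\ell(w)}r\to0. \tag{5}
$$
Since each $u(a)$ sums to zero,
$$
S=\sum_i(Z_i-\pi)\big(u_i(1)+u_i(0)\big),\qquad
Q=\|u^Z\|^2-\sum_a\frac1{n_a}\Big(\sum_i(Z_i-\pi)u_i(a)\Big)^2 .
$$
By (2), the nonnegative sum subtracted in $Q$ has mean at most $\|u\|^2/(rn)\to0$. Moreover,
$$
\|u^Z\|^2-1=\sum_i(Z_i-\pi)\big(u_i(1)^2-u_i(0)^2\big)\xrightarrow{p}0, \tag{6}
$$
because (2) bounds its second moment by $\|u\|_\infty^2\|u\|^2\to0$. With Markov's inequality, this proves (a).

Next, (2) and the first identity in (5) give
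$$
\frac{n-1}n\,\mathbb ES^2=\pi(1-\pi)\|u(1)+u(0)\|^2=1-\|\pi u(1)-(1-\pi)u(0)\|^2=1-\frac{\|w(1)-w(0)\|^2}{n^2}.
$$
So every subsequence has a further subsequence along which $\mathbb ES^2\to\rho^2$ for some $\rho\in[0,1]$, with $\rho=1$ in case (c). Along it, $S\xrightarrow{d}\rho N$ by (3), (5), and Lévy's theorem. By (a) and Slutsky's lemma, $S/\sqrt Q\xrightarrow{d}\rho N$.

The limit has no atom at $\pm t$, even when $\rho=0$. Thus $\mathbb P(T\le t)\to\mathbb P(\rho|N|\le t)\ge F(t)$, with equality if $\rho=1$. This proves (b) and (c). ∎

### C.2. Randomization Critical Values

*Proof of Theorem 3.1.* It suffices to bound the lower limit of the coverage probability along an arbitrary sequence $\theta_n\in\Lambda_n(\lambda_n,r)$. Coverage is the event $T(w^Z,Z)\le\eta(w^Z)$. If $v=0$, then $T=0$ and coverage is certain, so assume $v\ne0$. Let
$$
G_n=\{z:\ Q(w^z,z)\ge s^2/4\}.
$$
By Lemma C.1(a), $\mathbb P(Z\in G_n)\to1$.

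For large $n$, choose $z_n$ to minimize $\eta(w^z)$ over the finite nonempty set $G_n$. Put $W=w^{z_n}$, and let $e$ be $W$ minus its overall mean. Every entry of $W$ lies within $\|v\|_\infty$ of $\mu$, and the total sum of squares of $W$ is at least its within-arm sum of squares. With (1), these two facts give
$$
\|e\|_\infty\le2\|v\|_\infty,\qquad\|e\|^2\ge(rn)^2\,Q(W,z_n)\ge\frac{r^2}4\|v\|^2 .
$$
Hence the deterministic null pairs $(W,W)$ satisfy $\ell(W,W)\le4\lambda_n/r\to0$.

Fix $t>0$ with $F(t)<1-\alpha$. Lemma C.1(c), applied to $(W,W)$, gives $\mathbb P(T(W,Z^*)\le t)\to F(t)$. So $\eta(W)>t$ for large $n$. By the choice of $z_n$, we then have $\eta(w^z)>t$ for every $z\in G_n$, and therefore
$$
\mathbb P\big(\bar\beta\in I^*_{1-\alpha}(Z)\big)\ge\mathbb P\big(T(w^Z,Z)\le t\big)-\mathbb P(Z\notin G_n).
$$
By Lemma C.1(b), the lower limit of the right side is at least $F(t)$. Letting $F(t)\uparrow1-\alpha$ completes the proof. ∎

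*Proof of Corollary 3.2.* Condition (ii) gives
$$
\|v(a)\|_\infty\le\Big(\sum_iv_i(a)^4\Big)^{1/4}\le\lambda_n\|v\|,\qquad\lambda_n=\frac{An^{1/4}}{\sqrt{n-1}}\to0 .
$$
Thus $\Theta_n(\delta,r,A)\subset\Lambda_n(\lambda_n,r)$, and Theorem 3.1 gives the claim for the lower limit.

It remains to check that the limit exists. The left side of (ii) is at least $\|v(a)\|/\sqrt n$. If $A<1$, this forces $v=0$ for large $n$, and the limit is $1$.

If $A\ge1$, let all units be compliers with $y(1)=y(0)=W$, where $W$ has $\lfloor n/2\rfloor$ entries equal to $1$, as many equal to $-1$, and any remaining entry equal to $0$. This model satisfies (i) and (ii). Whenever $F(t)>1-\alpha$, Lemma C.1(c) shows that $\eta(W)\le t$ for large $n$. The coverage in this model is then at most $\mathbb P(T(W,Z)\le t)\to F(t)$. Letting $F(t)\downarrow1-\alpha$ shows that the limit is $1-\alpha$. ∎

## Appendix D. Regression Adjustment

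### D.1. Notation

Throughout this appendix, Assumption 4 holds and $(k+1)h\to0$. Put $\tilde x_i=(1,x_i')'$ and $q_i=(\sum_j\tilde x_j\tilde x_j')^{-1/2}\tilde x_i$. Regressions on $q_i$ and on $\tilde x_i$ have the same fitted values, and
$$
\sum_iq_iq_i'=I,\qquad\sum_i\|q_i\|^2=k+1,\qquad\max_i\|q_i\|^2=h.
$$
Let $\Gamma_a=\sum_{i:z_i=a}q_iq_i'$. Let $E_n$ be the set of assignments for which all eigenvalues of $\Gamma_0$ and $\Gamma_1$ are at least $r/2$.

At $z=Z$, we have $\Gamma_a-(n_a/n)I=\pm\sum_i(Z_i-\pi)q_iq_i'$. By (2), applied to each entry, the expected squared Frobenius norm of this matrix is at most $\sum_i\|q_i\|^4\le(k+1)h$. Hence $\mathbb P(Z\in E_n)\to1$.

The residual pair $\epsilon$ is itself a null pair, with mean zero. In this appendix, $s$ denotes the quantity in (1) computed from $\epsilon$.

### D.2. Covariate-Adjusted Estimator

The next lemma rests on the usual expansion of Lin's estimator. Related expansions and leverage conditions appear in Lei and Ding (2021) and Chen, Kiesel, and Woody (2026).

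**Lemma D.1.** Consider a deterministic sequence of null pairs $w$ whose residuals satisfy $\epsilon\ne0$ and $\ell(\epsilon)\to0$. Then (a)–(c) of Lemma C.1 hold with $Q_{\rm adj}$ and $T_{\rm adj}$ in place of $Q$ and $T$.

*Proof.* We may work on the event $Z\in E_n$. Since the covariates are centered, $w_i(a)=\mu+x_i'\gamma_a+\epsilon_i(a)$ for some vectors $\gamma_a$. Replacing $w$ by $\epsilon$ lowers both fitted intercepts by $\mu$ and leaves the fitted residuals unchanged. So assume that $w=\epsilon$ and $s=1$, and define $u$ as in Lemma C.1. Put
$$
b=\sum_i(Z_i-\pi)q_i,\qquad g_a=\sum_{i:Z_i=a}q_iu_i(a)=\pm\sum_i(Z_i-\pi)q_iu_i(a),
$$
where the last equality uses $\sum_iq_iu_i(a)=0$. By (2) and (5), $\mathbb E\|b\|^2\le k+1$ and $\mathbb E\|g_a\|^2\le h/r$.

The regression in arm $a$ predicts $n_aq_i'\Gamma_a^{-1}g_a$ for unit $i$. These predictions average to $\hat\varphi_a$ over all units, and to the arm's mean outcome over arm $a$. Therefore
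$$
S_{\rm adj}=S(\epsilon^Z,Z)-\sum_ab'\Gamma_a^{-1}g_a .
$$
Pythagoras' theorem in each arm gives
$$
Q_{\rm adj}=\|u^Z\|^2-\sum_ag_a'\Gamma_a^{-1}g_a .
$$
The subtracted sums are $O_p\big(\sqrt{(k+1)h}\big)$ and $O_p(h)$, respectively. Thus $Q_{\rm adj}\xrightarrow{p}1$ by (6), and $S_{\rm adj}$ has the subsequential limits $\rho N$ found in Lemma C.1. Finally, $w(1)=w(0)$ implies $\epsilon(1)=\epsilon(0)$, and hence $\rho=1$. Slutsky's lemma gives (b) and (c) as before. ∎

### D.3. Randomization Distribution

*Proof of Theorem 4.1.* Take any sequence $\theta_n\in\Lambda_n^{\rm adj}(\lambda_n,r)$. If $\epsilon=0$, then $T_{\rm adj}=0$ on $E_n$, so the coverage is at least $\mathbb P(Z\in E_n)\to1$. We may therefore assume $\epsilon\neq0$. Let
$$
G_n=\{z\in E_n:\ Q_{\rm adj}(w^z,z)\ge s^2/4\}.
$$
By Lemma D.1(a), $\mathbb P(Z\in G_n)\to1$. Choose $z\in G_n$ to minimize $\eta_{\rm adj}(w^z)$, and put $W=w^z$. Let $e$ be the residual vector from regressing $W_i$ on $(1,x_i)$ over all units.

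Let $V\subset\mathbb R^n$ be the subspace of vectors $\zeta$ of the form $\zeta_i=q_i'\xi_{z_i}$, with $\xi_0,\xi_1\in\mathbb R^{k+1}$. Since $z\in E_n$, each such vector satisfies $\|\zeta\|^2=\sum_a\xi_a'\Gamma_a\xi_a\ge(r/2)\max_a\|\xi_a\|^2$. Hence
$$
\|\zeta\|_\infty\le\sqrt{2h/r}\,\|\zeta\|\qquad\text{for all }\zeta\in V. \tag{7}
$$

Both $W-e$ and $W-\epsilon^z$ lie in $V$. The squared distance from $W$ to $V$ is the sum of squared residuals from the two within-arm regressions, so
$$
\|e\|^2\ge\operatorname{dist}(W,V)^2\ge(rn)^2\,Q_{\rm adj}(W,z)\ge\frac{r^2}4\|\epsilon\|^2 .
$$
Applying (7) to $e-\epsilon^z\in V$, we obtain
$$
\frac{\|e\|_\infty}{\|e\|}\le\frac{\|\epsilon\|_\infty+\sqrt{2h/r}\,\big(\|e\|+\|\epsilon\|\big)}{\|e\|}\le\frac{2\lambda_n}r+\Big(1+\frac2r\Big)\sqrt{\frac{2h}r}\to0 .
$$

So Lemma D.1(c) applies to the deterministic pairs $(W,W)$, whose residuals are $(e,e)$. For $t>0$ with $F(t)<1-\alpha$, it gives $\eta_{\rm adj}(W)>t$ for large $n$. By the choice of $z$, the coverage is then at least $\mathbb P(T_{\rm adj}(w^Z,Z)\le t)-\mathbb P(Z\notin G_n)$. Apply Lemma D.1(b) and let $F(t)\uparrow1-\alpha$. ∎
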